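\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\cont}{\mathfrak c}

\begin{document}

\title[A Short Proof That the Product Theorem Fails]{A Short Proof That the Product Theorem\\
for the Covering Dimension\\ Fails for Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short self-contained proof is given of Sipacheva's theorem that the product of two strongly
zero-dimensional Boolean groups with linear topology can have positive covering dimension, even if one
factor is second-countable and the other is submetrizable and Lindel\"of in all finite powers. The
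second-countable factor is a subgroup of the Cantor group, and the dimension of the product is detected
by one explicit function. Her theorems on free topological groups and on closed subgroups are then
derived in a few lines each.
\end{abstract}

\maketitle

Shakhmatov \cite{88} asked whether the Kat\v etov covering dimension $\dim_0$ of a product of two
topological groups is bounded by the sum of the dimensions of the factors. Sipacheva \cite{Sip} showed
that it is not, even when both factors have dimension zero, one of them is second-countable, and the
other has Lindel\"of finite powers. She also showed that $\dim_0$ can increase on passing from a space to
its free topological group and from a group to a closed subgroup.

The proof in \cite{Sip} starts from a ready-made pair of zero-dimensional spaces whose product has
positive dimension. This is Charalambous' version \cite[Theorem~27.5 and Example~27.8]{Ch} of the
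examples of Wage \cite{Wage} and Przymusi\'nski \cite{Prz}, strengthened in \cite{arx}. The spaces are
made retracts of groups by a theorem of Gartside, Reznichenko, and Sipacheva \cite{GRS}. One of the
groups is then made second-countable by a factorization theorem (a direct argument is given in
\cite{arx}), and the monotonicity of $\dim_0$ on $z$-embedded subspaces finishes the proof.

The proof below uses none of these results. We choose a subgroup $Y$ of the Cantor group $C$, on which the
function $\|y\|=\sum_k y(k)/k$ is finite. We refine the topology of $C$ only at the points of $Y$, each of
which becomes isolated or keeps a single convergent sequence. The two groups are the group of finite
subsets of the resulting space and $Y$ itself. A partial sum of the series $\|y\|$ is a continuous
function on their product, and no clopen set separates its small values from its large ones.

Several ideas are borrowed. The plan of refining the Cantor set by means of a finer metric of positive
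dimension, and of finding this dimension on the diagonal of a product, is that of \cite{Wage,Prz}.
Lemma~\ref{l1} is a form of Erd\H os's argument \cite{Erdos}. Destroying clopen sets one at a time by
convergent sequences is a familiar device; see \cite{vD,Ter}. The way we obtain Lindel\"of powers comes
from Przymusi\'nski's $n$-cardinality \cite{Prz1}, used for the same purpose in \cite{arx}. Our first
group is a free Boolean linear group, as in \cite{Sip}, and the parity count in Lemma~\ref{l5} is adapted
from the retraction of \cite{GRS}. The simplification consists in using a space with just one level of
added sequences, taking the second factor inside $C$, and replacing the retractions and the dimension
theory by a formula.

\section{Preliminaries}

All spaces are Tychonoff, $\bN=\{1,2,\dots\}$, and $\cont=2^\omega$. For a nonempty space $T$, the
equality $\dim T=0$ means that each finite open cover of $T$ is refined by a finite partition into clopen
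sets. The equality $\dim_0T=0$ means the same for finite covers by cozero sets, and then $T$ is called
\emph{strongly zero-dimensional}. A space is \emph{zero-dimensional} if its clopen sets form a base, and
\emph{submetrizable} if its topology contains a metrizable one.

A group is \emph{Boolean} if it satisfies the identity $x+x=0$. A group topology is \emph{linear} if
every neighborhood of zero contains an open subgroup; such a topology is zero-dimensional. We write
$F(Z)$, $A(Z)$, and $B(Z)$ for the free, free Abelian, and free Boolean topological groups of a space
$Z$. They occur only in Section~\ref{s3}, where we need only that they contain $Z$ and that any
continuous map from $Z$ to a Boolean topological group extends to a continuous homomorphism on each of
them.

Let $C=\mathbb Z_2^{\bN}$ be the Cantor group with the product topology. For $x\in C$ and $n\in\bN$, the
\emph{cylinder} $[x]_n$ consists of the points that agree with $x$ in the first $n$ coordinates. Any two
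cylinders are nested or disjoint. Regarding the coordinates as the real numbers $0$ and $1$, we put
$$
\|x\|=\sum_{k\in\bN}\frac{x(k)}{k},\qquad E=\{x\in C:\|x\|<\infty\}.
$$
Since $\|x+y\|\le\|x\|+\|y\|$, the set $E$ is a subgroup of $C$, and $\|x+y\|$ is a metric on it. We
refer to convergence in this metric as convergence \emph{in norm}. It implies convergence in $C$ and
convergence of the norms. Let $Q$ be the countable subgroup of finitely supported elements of $C$. Every
$x\in E$ is the limit in norm of its truncations, which belong to $Q$.

We use two standard theorems. The second is needed only in Section~\ref{s4}.

\begin{theoremA}[{see \cite[Section~6.2]{Eng}}]
\label{tA}
If $T$ is a nonempty zero-dimensional Lindel\"of space, then $\dim T=\dim_0T=0$.
\end{theoremA}

Indeed, a finite open cover of $T$ has a countable clopen refinement. One makes this refinement disjoint
and then merges its members into finitely many sets.

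\begin{theoremA}[{Arhangel'skii; see \cite[Section~1.7]{AT}}]
\label{tB}
Let $S$ be a dense subspace of a product of second-countable spaces, and let $g\colon S\to\bR$ be
continuous. Then there are a projection $\pi$ onto a countable subproduct and a continuous function
$\tilde g\colon\pi(S)\to\bR$ such that $g=\tilde g\circ\pi|_S$.
\end{theoremA}

\section{The Product Theorem Fails for Topological Groups}
\label{s2}

\begin{theorem}[{\cite[Theorem~1]{Sip}}]
\label{t1}
There are Boolean topological groups $G_1$ and $G_2$ such that
\begin{enumerate}
\item[\textup{(1)}] every finite power of $G_1$ is Lindel\"of and submetrizable\textup;
\item[\textup{(2)}] $G_2$ is second-countable\textup;
\item[\textup{(3)}] both groups have linear topology\textup;
\item[\textup{(4)}] $\dim G_i=\dim_0G_i=0$ for $i=1,2$\textup;
\item[\textup{(5)}] $\dim(G_1\times G_2)>0$ and $\dim_0(G_1\times G_2)>0$.
\end{enumerate}
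\end{theorem}

We build the groups in the course of five lemmas. A \emph{cut} is a set $D\subset Q$ that contains every
$q\in Q$ with $\|q\|\le1$ and no $q$ with $\|q\|\ge2$. There are $\cont$ cuts. For a cut $D$, let
$\partial D=\overline D\cap\overline{Q\setminus D}$, where the bar denotes closure in the metric
space~$E$.

\begin{lemma}
\label{l1}
For every cut $D$, the set $\partial D$ has cardinality $\cont$.
\end{lemma}

\begin{proof}
Let $L=\{2,4,8,\dots\}$, let $m_1<m_2<\cdots$ enumerate $\bN\setminus L$, and let $e_j\in C$ be the
element with support $\{m_j\}$. Take any $z_0\in C$ supported in $L$. Its truncations have norm at most
$1$, so $z_0\in\overline D$. For $j\in\bN$, put
$$
z_j=\begin{cases}
z_{j-1}+e_j&\text{if } z_{j-1}+e_j\in\overline D,\\
z_{j-1}&\text{otherwise}.
\end{cases}
$$
The points $z_j$ increase coordinatewise and lie in $\overline D$, so $\|z_j\|\le2$. Hence they converge
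in norm to some $y\in\overline D$. Since $\sum_j1/m_j=\infty$, the second case occurs for infinitely many
$j$. For these $j$, the points $z_{j-1}+e_j$ lie in $E\setminus\overline D\subset\overline{Q\setminus D}$,
and they also converge to $y$, because $\|e_j\|\to0$. Thus $y\in\partial D$. As $y$ agrees with $z_0$ on
$L$, the $\cont$ choices of $z_0$ give distinct points $y$.
\end{proof}

Call a set $P\subset C^n$ \emph{skew} if it is compact, has cardinality $\cont$, and is mapped
injectively by each of the $n$ projections $C^n\to C$.

\begin{lemma}
\label{l2}
There are a subgroup $Y$ with $Q\subset Y\subset E$ and distinct points $y_D\in Y\setminus Q$, one for
each cut $D$, such that $y_D\in\partial D$ and, for all $n\in\bN$, every skew subset of $C^n$ meets
$(C\setminus Y)^n$.
\end{lemma}

\begin{proof}
List the cuts without repetition as $D_\alpha$, $\alpha<\cont$, and list the skew subsets of all finite
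powers of $C$ as $P_\alpha$, $\alpha<\cont$. By recursion on $\alpha$, choose
\begin{enumerate}
\item[(a)] a point $y_\alpha\in\partial D_\alpha$ outside the subgroup generated by $Q$, the points
$y_\beta$ with $\beta<\alpha$, and the entries of the tuples $p_\beta$ with $\beta<\alpha$;
\item[(b)] a tuple $p_\alpha\in P_\alpha$ with no entry in the subgroup generated by $Q$ and the points
$y_\beta$ with $\beta\le\alpha$.
\end{enumerate}
Both subgroups have fewer than $\cont$ elements. Hence (a) is possible by Lemma~\ref{l1}, and (b) is
possible because $P_\alpha$ is skew.

Put $y_{D_\alpha}=y_\alpha$, and let $Y$ be generated by $Q$ and all the $y_\alpha$. Suppose that an
entry of some $p_\alpha$ lies in $Y$, and write it as $q+y_{\beta_1}+\dots+y_{\beta_k}$ with $q\in Q$ and
$\beta_1<\dots<\beta_k$. By (b), we have $k\ge1$ and $\beta_k>\alpha$. Solving for $y_{\beta_k}$, we
contradict (a) at step $\beta_k$.
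\end{proof}

For each cut $D$, fix a sequence $(q^D_j)_{j\in\bN}$ in $Q$ that converges to $y_D$ in norm and whose
terms lie alternately in $D$ and in $Q\setminus D$. Put
$$
K_y=\begin{cases}
\{y_D\}\cup\{q^D_j:j\in\bN\}&\text{if } y=y_D \text{ for a cut } D,\\
\{y\}&\text{for all other } y\in Y.
\end{cases}
$$
Each $K_y$ is compact in $C$. For $y\in Y$ and $\varepsilon>0$, only finitely many points of $K_y$ have
norm greater than $\|y\|+\varepsilon$, and $y$ is not one of them. Therefore, for all large $n$,
\begin{equation}
\|x\|\le\|y\|+\varepsilon\quad\text{whenever } x\in K_y\cap[y]_n.
\tag{$*$}
\end{equation}

Let $X$ be the set $C$ with the following topology. The basic neighborhoods of a point
$x\in C\setminus Y$ are the cylinders $[x]_n$, and those of a point $y\in Y$ are the sets
$K_y\cap[y]_n$. The latter are indeed open, since $K_y\setminus\{y\}\subset Q$ and the points of $Q$ are
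isolated. This topology is finer than that of $C$ and has a base of sets closed in $C$, so $X$ is
Hausdorff and zero-dimensional. From now on, $Y$ carries the topology inherited from $C$, and $\Psi$
denotes the same set with the topology inherited from $X$. Note that $q^D_j\to y_D$ in $\Psi$.

\begin{lemma}
\label{l3}
Let $T$ be a space, and let $u\colon\Psi\to T$ and $g\colon T\to\bR$ be continuous maps such that
$g(u(y))=\|y\|$ for all $y\in\Psi$. Then $\dim T>0$ and $\dim_0T>0$.
\end{lemma}

\begin{proof}
Otherwise, the cover of $T$ by the cozero sets $\{g<2\}$ and $\{g>1\}$ is refined by a finite clopen
partition. This gives a clopen set $W$ with $\{g\le1\}\subset W\subset\{g<2\}$. Then
$D=\{q\in Q:u(q)\in W\}$ is a cut. The sequence $(u(q^D_j))_j$ converges to $u(y_D)$, although its terms
lie alternately inside and outside the clopen set $W$. This is impossible.
\end{proof}

\begin{lemma}
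\label{l4}
All finite powers of $X$ are Lindel\"of.
\end{lemma}

\begin{proof}
The power $X^0$ is a point. Assume that $X^{n-1}$ is Lindel\"of, and fix an open cover of $X^n$. Call a
set \emph{small} if countably many members of the cover suffice to cover it. Let $O$ be the union of all
small sets that are open in $C^n$. Since $C^n$ is second-countable, $O$ is small. The topologies of $X$
and $C$ agree at the points of $C\setminus Y$, so $(C\setminus Y)^n\subset O$. It suffices to prove that
the compact set $R=C^n\setminus O$ is empty. Suppose that it is not.

Let $V$ be a clopen subset of $C^n$ containing a point $p\in R$. Then $V$ is not small, and hence neither
is $V\cap R$. The tuples that agree with $p$ in at least one position form a union of $n$ copies of
$X^{n-1}$, which is small. So some $p'\in V\cap R$ differs from $p$ in every position. Consequently, $V$
contains two clopen subsets of $C^n$ of arbitrarily small diameter that both meet $R$ and have disjoint
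images under each projection $C^n\to C$.

Starting from $V=C^n$ and repeating this splitting with diameters tending to zero, we obtain a Cantor
scheme. The Cantor set that it determines is skew and lies in $R$. It therefore misses
$(C\setminus Y)^n$, contrary to Lemma~\ref{l2}.
\end{proof}

We can now define the groups. Let $G_2=Y$. Let $G_1$ be the group of finite subsets of $X$, with symmetric
difference as addition. For a partition $\gamma$ of $X$ into open sets, put
$$
H_\gamma=\{F\in G_1:|F\cap U|\text{ is even for all }U\in\gamma\}.
$$
Passing to a finer partition can only shrink this subgroup, so the $H_\gamma$ form a base at zero of a
linear group topology on $G_1$. Let $\gamma_n$ be the partition into the cylinders $[x]_n$, $x\in C$. Then
$\bigcap_nH_{\gamma_n}=\{\varnothing\}$, and hence $G_1$ is Hausdorff. The map $X\to G_1$ given by
$x\mapsto\{x\}$ is continuous, because $\{x\}+\{x'\}\in H_\gamma$ whenever $x$ and $x'$ lie in the same
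member of $\gamma$.

Say that $k\in\bN$ is \emph{active} for a pair $(F,y)\in G_1\times G_2$ if $|F\cap[y]_m|$ is odd for all
$m\le k$. The active numbers form an initial segment of $\bN$, possibly empty. Define
$$
f(F,y)=\sum_{k\text{ active for }(F,y)}\frac{y(k)}{k}.
$$
Clearly, $f(F,y)\le\|y\|<\infty$ and $f(\{y\},y)=\|y\|$.

\begin{lemma}
\label{l5}
The function $f\colon G_1\times G_2\to\bR$ is continuous.
\end{lemma}

\begin{proof}
Fix $(F,y)$. If $F'\in F+H_{\gamma_n}$ and $y'\in[y]_n\cap G_2$, then for every $m\le n$ we have
$[y']_m=[y]_m$, and $F'$ and $F$ meet this cylinder in sets of the same parity. Thus neither $y(n)$ nor
the property of $n$ being active changes near $(F,y)$. It follows that $f$ is a sum of nonnegative
locally constant functions and hence is lower semicontinuous. It also follows that $f$ is constant near
$(F,y)$ if some $n$ is not active for $(F,y)$.

It remains to prove upper semicontinuity at $(F,y)$ when all numbers are active. In this case $y\in F$ and
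$f(F,y)=\|y\|$. Given $\varepsilon>0$, choose $n$ so large that $(*)$ holds and $F\cap[y]_n=\{y\}$. The
set $K=K_y\cap[y]_n$ is open in $X$ and closed in $C$. Hence $K$ and the maximal cylinders disjoint from
$K$ form a partition $\gamma$ of $X$ into open sets. Take $F'\in F+H_\gamma$ and $y'\in[y]_n\cap G_2$,
and let $k$ be active for $(F',y')$.

We claim that $[y']_k$ meets $K$. If not, let $m\le k$ be least such that $[y']_m$ misses $K$. Then
$[y']_m\in\gamma$. Since $y\in[y']_n\cap K$, we have $m>n$, so $[y']_m\subset[y]_n\setminus\{y\}$. Thus
$[y']_m$ misses $F$, and $|F'\cap[y']_m|$ is even. This is impossible, because $k$ is active.

Pick $x\in[y']_k\cap K$. By $(*)$,
$$
\sum_{i\le k}\frac{y'(i)}{i}=\sum_{i\le k}\frac{x(i)}{i}\le\|x\|\le\|y\|+\varepsilon.
$$
This holds for every active $k$, whence $f(F',y')\le f(F,y)+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
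Both groups are Boolean. Properties (2) and (3) are immediate, since $G_2$ is a subgroup of $C$.

The maps $X^k\to G_1$ given by $(x_1,\dots,x_k)\mapsto\{x_1\}+\dots+\{x_k\}$, $k\in\bN$, are continuous,
and their images cover $G_1$. Hence $G_1^n$ is a countable union of continuous images of finite powers of
$X$, and it is Lindel\"of by Lemma~\ref{l4}. The subgroups $H_{\gamma_n}$, $n\in\bN$, define a coarser
metrizable group topology on $G_1$, so all finite powers of $G_1$ are submetrizable. This proves (1), and
(4) follows by Theorem~\ref{tA}.

Finally, the map $u\colon\Psi\to G_1\times G_2$ given by $u(y)=(\{y\},y)$ is continuous, and
$f(u(y))=\|y\|$. Lemmas~\ref{l3} and~\ref{l5} give (5).
\end{proof}

\section{Free Topological Groups Can Raise the Covering Dimension}
\label{s3}

\begin{theorem}[{\cite[Theorem~2]{Sip}}]
\label{t2}
There is a space $Z$ with $\dim Z=\dim_0Z=0$ such that $\dim\Gamma>0$ and $\dim_0\Gamma>0$ for each
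$\Gamma\in\{F(Z),A(Z),B(Z)\}$.
\end{theorem}

\begin{proof}
Let $Z$ be the topological sum of $X$ and $Y$. It is zero-dimensional and Lindel\"of, so
$\dim Z=\dim_0Z=0$ by Theorem~\ref{tA}. Let $i\colon X\to\Gamma$ and $j\colon Y\to\Gamma$ be the
inclusions of the summands. There is a continuous homomorphism $h\colon\Gamma\to G_1\times G_2$ with
$h(i(x))=(\{x\},0)$ for $x\in X$ and $h(j(y))=(\varnothing,y)$ for $y\in Y$. The map
$u\colon\Psi\to\Gamma$ given by $u(y)=i(y)\cdot j(y)$ is continuous, and $f(h(u(y)))=\|y\|$. Apply
Lemma~\ref{l3} with $g=f\circ h$.
\end{proof}

\section{The Subgroup Theorem Fails Even for Linear Topologies}
\label{s4}

Without the linearity requirement, the next statement is Theorem~3 of \cite{Sip}. The proof adapts the
known idea of embedding an $\omega$-narrow group as a closed subgroup in a dense subgroup of a product of
second-countable groups (cf.\ \cite[Section~8.2]{AT}).

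\begin{theorem}
\label{t3}
Some strongly zero-dimensional Boolean group $G$ with linear topology has a closed subgroup topologically
isomorphic to $H=G_1\times G_2$. Both dimensions $\dim$ and $\dim_0$ of this subgroup are positive.
\end{theorem}

\begin{proof}
The subgroups $N=N_1\times N_2$, where $N_i$ is an open subgroup of $G_i$, form a base at zero in $H$.
They have countable index, because $G_1$ and $G_2$ are Lindel\"of. We may therefore regard $H$ as a
topological subgroup of the product $M$ of the countable discrete Boolean groups $H/N$.

Let $G\subset M^{\bN}$ consist of the eventually constant sequences whose eventual value lies in $H$. This
is a Boolean group with linear topology. The constant sequences in $G$ form a closed subgroup
topologically isomorphic to $H$, and its dimensions are positive by Theorem~\ref{t1}.

The group $G$ is dense in $M^{\bN}$, which is a product of countable discrete spaces. By
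Theorem~\ref{tB}, every finite cozero cover of $G$ is the preimage of a finite open cover of $\pi(G)$
for some projection $\pi$ onto a countable subproduct. The space $\pi(G)$ is zero-dimensional and
second-countable, so by Theorem~\ref{tA} the latter cover is refined by a finite clopen partition. The
preimage of this partition refines the given cover of $G$. Hence $\dim_0G=0$.
\end{proof}

\begin{remark}
The last remark of \cite{Sip} leaves open whether the subgroup can be closed when the ambient group has
linear topology, because the groups used there need not be complete. Theorem~\ref{t3} shows that it can,
and its proof makes no use of completeness.
\end{remark}

\end{document}
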